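\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmagain}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}

\title[Abelian kernels, Hopf invariants and exponents]
{Applications of abelian kernels to Hopf invariants of Whitehead
products and to exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a space with null homotopic reduced diagonal, Grbi\'c and Wu showed
that the $k$-th James--Hopf map annihilates the looped $n$--fold Whitehead
product whenever $n>k$ and $k$ does not divide $n$. A short direct proof is
given, by counting the letters in a commutator. It needs neither
Wu's loop map theorem nor coalgebra transformations of tensor algebras.
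The same method gives a short proof of their theorem on exponent growth.
\end{abstract}

\maketitle

\section{Introduction}

Group theory is one of the few tools that reach natural maps between loop
spaces directly. A map from the James construction $J(X)$ to $\Omega Y$ can
be evaluated on the words of length $N$, and this gives an element of the
group $[X^N,\Omega Y]$. Cohen~\cite{Cohen} and Wu~\cite{Wu} modelled such
elements by combinatorial groups. Grbi\'c and Wu~\cite{GW1} identified the
models with groups of natural coalgebra transformations of tensor algebras,
and in~\cite{GW} they applied this to Hopf invariants and to exponents. In
this paper we work in $[X^N,\Omega Y]$ itself. Our starting point is
that, when the reduced diagonal of $X$ is null homotopic, the classes which
vanish when a given coordinate is set to the basepoint commute with each
other.

Write $X^{(k)}$ for the $k$-th smash power of $X$. The James--Hopf map
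$H_k\colon J(X)\to J(X^{(k)})$ is given by
\[
H_k(a_1\cdots a_m)=\prod_{1\le i_1<\dots<i_k\le m}
a_{i_1}\wedge\dots\wedge a_{i_k},
\]
in right lexicographical order, that is, comparing last indices first. Let
$\widetilde W_n\colon X^{(n)}\to J(X)$ be the $n$--fold Samelson product of
the inclusion $X\to J(X)$. Its adjoint is the Whitehead product $W_n$, so
$\Omega W_n$ is the multiplicative extension of $\widetilde W_n$. Our main
purpose is a simple proof of the following result, the main theorem
of~\cite{GW} (Theorems 1.1 and 3.4 there).

\begin{thm}[Grbi\'c--Wu]\label{main}
Suppose that the reduced diagonal $X\to X\wedge X$ of a pointed space $X$ is
null homotopic. If $n>k$ and $k$ does not divide $n$, then
$H_k\circ\Omega W_n\colon J(X^{(n)})\to J(X^{(k)})$ is null homotopic.
\end{thm}

The proof in~\cite{GW} rests on two earlier results. One is Wu's theorem
that $H_k\circ\Omega W_n$ is a loop map~\cite[Theorem 3.10]{Wu}, whose
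homological form is due to Cohen and Taylor~\cite{CT}. The other is the
identification in~\cite{GW1}, which turns a calculation in tensor algebras
into a statement about homotopy classes. We assume neither.

Instead, let $c=[x_1,\dots,x_n]$ be the commutator of the coordinates. The
class $H_j(c)$ vanishes when any coordinate is set to the basepoint, and it
is a word in generators that use $j$ coordinates each. A count of letters
(Proposition~\ref{count}) then shows that $H_j(c)$ is a product of
commutators for $j<n$, and is trivial when $j$ does not divide $n$. The
first conclusion lets us split $c$ off from any product inside $H_k$. The
second, for $j=k$, says that the factor split off is trivial.

Several ingredients are known. The abelian kernels are modelled on Fox's
torus homotopy groups~\cite{Fox} and on the groups of Milnor~\cite{Milnor}
and Cohen~\cite{Cohen}. The recursion~\eqref{rec}, the fact that smashing
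with a coordinate kills commutators, and the product rule for $H_k$ occur,
for suspensions, in~\cite[Lemmas 3.3 and 3.4, Theorem 3.8]{Wu}. Wu obtains
the rule from explicit formulas for $H_k$ on words and products, and from an
inductive expansion of $H_j$ of a commutator. Pavutnitskiy and
Wu~\cite[Theorem 3.8]{PW} show by Fox calculus that, on free groups, $H_j$
carries the $n$-th term of the lower central series into the
$\lceil n/j\rceil$-th. Deleting generators in order to locate a word in the
lower central series is a classical device; see~\cite[Chapter 3]{Neumann}.
The simplification here is that one short count replaces both Wu's expansion
and the passage to tensor algebras, and that $H_k$ is never expanded on a
word.

\medskip
The second application concerns exponents. Barratt~\cite{Barratt} bounded
the growth of the exponents of the homotopy groups of a suspension of finite
order. The following analogue for power maps is
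\cite[Theorems 1.3 and 4.1]{GW}.

\begin{thm}[Grbi\'c--Wu]\label{exp}
Let $X$ be a suspension, $p$ a prime, $r\ge1$ and $t\ge0$. Let
$f\colon X\to\Omega Y$ satisfy $p^r[f]=0$, and let $J(f)\colon
J(X)\to\Omega Y$ be its multiplicative extension. Put $n=p^{t+1}$ and
\[
g=J(f)\circ\widetilde W_n\circ
\Bigl(p^{r-1}\sum_{\tau\in\Sigma_{n-1}}1\wedge\tau\Bigr)
\colon X^{(n)}\lra\Omega Y,
\]
where $\tau$ permutes the last $n-1$ factors.
\begin{enumerate}
\item For $m<n$, the order of $J(f)|_{J_m(X)}$ divides $p^{r+t}$.
\item The $p^{r+t}$-th power of $J(f)|_{J_n(X)}$ is homotopic to the pinch
map $J_n(X)\to X^{(n)}$ followed by $g$.
\item For every $\sigma\in\Sigma_n$ we have $g\circ\sigma\simeq g$.
\end{enumerate}
\end{thm}

We deduce this by summing a geometric series in one abelian kernel. The
resulting power formula is that of Cohen, Mikhailov and
Wu~\cite[Lemma 2.1]{CMW}. Part (3), which~\cite{GW} derives from a Lie
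identity of Cohen, Moore and Neisendorfer, comes from the fact that $ab$ and
$ba$ are conjugate.

Section~\ref{sec2} introduces the groups and contains the count of letters.
Theorem~\ref{main} is proved in Section~\ref{sec3}. Theorem~\ref{exp} is
proved in Section~\ref{sec4}, which is not needed for the main theorem.

\section{Geometrical groups}\label{sec2}

As in~\cite{GW}, spaces are compactly generated with non-degenerate
basepoints, and $J(X)$ is identified with $\Omega\Sigma X$ by a weak
equivalence. We therefore work with weak equivalences inverted, and may
take $X$ to be a $CW$ complex. A $CW$ approximation of $X$ induces one of
$X\wedge X$, so it preserves the following standing hypothesis:
\begin{center}
\emph{the reduced diagonal of $X$ is null homotopic.}
\end{center}
Every suspension satisfies it, and it forces $X$ to be connected.
Commutators are $[a,b]=a^{-1}b^{-1}ab$ and
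$[a_1,\dots,a_l]=[[a_1,\dots,a_{l-1}],a_l]$.

\subsubsection*{The James construction}
The free monoid $J(Z)$ on a pointed space $Z$ is filtered by the spaces
$J_m(Z)$ of words of length at most $m$, with
$J_m(Z)/J_{m-1}(Z)=Z^{(m)}$. For a connected $CW$ complex $Z$, the canonical
multiplicative map from $J(Z)$ to the Moore loop space of $\Sigma Z$ is a
homotopy equivalence~\cite{James}. In particular $[-,J(Z)]$ takes values in
groups. Let $\pi\colon X^n\to X^{(n)}$ be the quotient map, and define
\[
\rho_m\colon (X^n)^m\lra J_m(X^{(n)}),\qquad
\rho_m(b_1,\dots,b_m)=\pi(b_1)\cdots\pi(b_m).
\]
We use the James splitting in the following standard form.

\begin{lem}\label{detect}
Let $1\le l\le\infty$. A map $\varphi\colon J_l(X^{(n)})\to\Omega Y$ is null
homotopic if $\varphi\circ\rho_m$ is null homotopic for every finite
$m\le l$.
\end{lem}

\begin{proof}
Since $\Sigma(A\times B)\simeq\Sigma A\vee\Sigma B\vee\Sigma(A\wedge B)$, the
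quotient map $\Sigma X^{nm}\to\Sigma X^{(nm)}$ has a homotopy section $s_m$.
The maps $\Sigma\rho_m\circ s_m$ assemble to a map
$\bigvee_{m\le l}\Sigma X^{(nm)}\to\Sigma J_l(X^{(n)})$. It is an equivalence
on each filtration quotient, hence a homology isomorphism of simply
connected complexes, hence an equivalence. The adjoint of $\varphi$ is null
homotopic on every wedge summand.
\end{proof}

\subsubsection*{Abelian kernels}
For $1\le i\le N$, let $d_i$ be the endomorphism of $[X^N,\Omega Y]$ induced
by the self-map of $X^N$ that replaces the $i$-th coordinate by the
basepoint. The $d_i$ commute with each other and with composition by pointed
maps of the target.

\begin{lem}\label{abelian}
The normal subgroup $\Ker d_i$ of $[X^N,\Omega Y]$ is abelian.
\end{lem}

\begin{proof}
A class in $\Ker d_i$ is null on the subspace where the $i$-th coordinate is
the basepoint. So it factors through the quotient
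$Q=X\wedge(X^{N-1})_+$. The commutator of two maps $Q\to\Omega Y$ factors up
to homotopy through the reduced diagonal $Q\to Q\wedge Q$. This is null
homotopic, because it has the reduced diagonal of $X$ as a smash factor.
\end{proof}

\subsubsection*{Counting letters in the Cohen groups}

\begin{defn}
For a sequence $I=(i_1,\dots,i_j)$ in $\{1,\dots,N\}$, let
$x_I\in[X^N,J(X^{(j)})]$ be the class of
$(a_1,\dots,a_N)\mapsto a_{i_1}\wedge\dots\wedge a_{i_j}$. Let $K_N(j)$ be
the subgroup generated by these classes. For $j=1$ the generators are
written $x_1,\dots,x_N$.
\end{defn}

These are the geometrical groups $K_N(j)(X)$ of~\cite{Wu,GW}; we need no
presentation of them. Note that $d_ix_I=1$ if $i$ occurs in $I$, and
$d_ix_I=x_I$ otherwise.

Let $\gamma_1\supseteq\gamma_2\supseteq\cdots$ be the lower central series
of a group with a given generating set. Then $\gamma_l$ is the normal
closure of the $l$--fold commutators of generators. (Inductively, killing
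the $(l+1)$--fold ones makes the $l$--fold ones central, and so kills
$\gamma_{l+1}$.) In particular these commutators generate the abelian group
$\gamma_l/\gamma_{l+1}$.

\begin{prop}\label{count}
Let $w\in K_n(j)$ satisfy $d_iw=1$ for $1\le i\le n$. Then
$w\in\gamma_{\lceil n/j\rceil}K_n(j)$, and $w=1$ if $j$ does not divide $n$.
\end{prop}

\begin{proof}
A commutator $b=[x_{I_1},\dots,x_{I_l}]$ contains $jl$ indices, counted with
multiplicity.

If $jl<n$, then $b$ omits some index $i$, so $d_ib=b$. Hence the endomorphism
$(1-d_1)\cdots(1-d_n)$ of $\gamma_l/\gamma_{l+1}$, whose factors commute, is
zero. If $w\in\gamma_l$, this endomorphism also fixes the class of $w$, so
$w\in\gamma_{l+1}$. Starting from $l=1$, we get
$w\in\gamma_{\lceil n/j\rceil}$.

If $jl>n$, then $b$ repeats some index $i$. If $i$ occurs twice in one
$I_s$, then $x_{I_s}$ factors through the reduced diagonal and is trivial.
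If $i$ occurs in $I_s$ and in an earlier sequence, then
$[x_{I_1},\dots,x_{I_{s-1}}]$ and $x_{I_s}$ both lie in $\Ker d_i$, and they
commute by Lemma~\ref{abelian}. In either case $b=1$. Thus $\gamma_l=1$
whenever $jl>n$. This applies to $l=\lceil n/j\rceil$ when $j$ does not
divide $n$.
\end{proof}

\section{Application: Hopf invariants of Whitehead products}\label{sec3}

\subsubsection*{A recursion for the James--Hopf maps}
For $z_1\cdots z_m\in J(X^{(j)})$ and $a\in X$, put
\[
(z_1\cdots z_m)\wedge a=(z_1\wedge a)\cdots(z_m\wedge a)\in J(X^{(j+1)}).
\]
Applied pointwise, with $a$ the $i$-th coordinate, this gives a homomorphism
\[
(-)\wedge x_i\colon[X^N,J(X^{(j)})]\lra[X^N,J(X^{(j+1)})].
\]
It sends $x_I$ to $x_{(I,i)}$, and so it sends $K_N(j)$ into $K_N(j+1)$. Its
image lies in $\Ker d_i$, so by Lemma~\ref{abelian} it kills commutators.

We also write $H_k$ for the function induced by $H_k$ on homotopy classes.
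Thus $H_1$ is the identity and $H_k(1)=1$. In the product defining $H_k$ of a
word, the factors that involve the last letter come last, in the order
given by $H_{k-1}$. Therefore
\begin{equation}\label{rec}
H_k(vx_i)=H_k(v)\cdot\bigl(H_{k-1}(v)\wedge x_i\bigr)
\qquad\text{for }v\in[X^N,J(X)],\ k\ge2.
\end{equation}

\begin{lem}\label{product}
Let $k\ge1$.
\begin{enumerate}
\item The function $H_k$ sends $K_N(1)$ into $K_N(k)$.
\item If $c\in K_N(1)$ and $H_j(c)\in\gamma_2K_N(j)$ for $1\le j<k$, then
$H_k(cv)=H_k(c)H_k(v)$ for all $v\in K_N(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are trivial for $k=1$, and we use induction on $k$. Note that a
function on $K_N(1)$ which is unchanged by each substitution $v\mapsto vx_i$
is unchanged by the inverse substitutions too, and so is constant.

(1) By induction, the last factor in~\eqref{rec} lies in $K_N(k)$ when
$v\in K_N(1)$. So the coset $H_k(v)K_N(k)$ is independent of $v$. Now take
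$v=1$.

(2) By induction $H_{k-1}(cv)=H_{k-1}(c)H_{k-1}(v)$. Since $(-)\wedge x_i$
kills commutators,
\[
H_{k-1}(cv)\wedge x_i=H_{k-1}(v)\wedge x_i .
\]
By~\eqref{rec}, replacing $v$ with $vx_i$ multiplies $H_k(cv)$ and $H_k(v)$
on the right by this same element. So $H_k(cv)H_k(v)^{-1}$ is independent of
$v$. Again take $v=1$.
\end{proof}

We can now prove the main theorem.

\begin{thmagain}
If $n>k$ and $k$ does not divide $n$, then $H_k\circ\Omega W_n$ is null
homotopic.
\end{thmagain}

\begin{proof}
By definition of the Samelson product, $\widetilde W_n\circ\pi$ represents
$c=[x_1,\dots,x_n]\in K_n(1)$. We have $H_j(c)\in K_n(j)$ by
Lemma~\ref{product}(1), and $d_iH_j(c)=H_j(d_ic)=1$ for all $i$. So
Proposition~\ref{count} gives
\begin{equation}\label{two}
H_j(c)\in\gamma_2K_n(j)\quad\text{for }j<n,
\qquad\qquad H_k(c)=1 .
\end{equation}

Fix $m$. The composite $\Omega W_n\circ\rho_m$ represents
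$c_1\cdots c_m\in K_{nm}(1)$, where $c_s$ is the pullback of $c$ along the
$s$-th projection $(X^n)^m\to X^n$. This pullback is a homomorphism, it
commutes with $H_j$, and it sends $K_n(j)$ into $K_{nm}(j)$. So each $c_s$
satisfies~\eqref{two}, with $K_{nm}(j)$ in place of $K_n(j)$. As $k<n$,
Lemma~\ref{product}(2) applies to each $c_s$ and gives
\[
H_k(c_1\cdots c_m)=H_k(c_1)\cdots H_k(c_m)=1 .
\]
Thus $H_k\circ\Omega W_n\circ\rho_m$ is null homotopic for every $m$, and
Lemma~\ref{detect} finishes the proof.
\end{proof}

\begin{rem}
The proof uses only that $c$ lies in $K_n(1)$ and is killed by every $d_i$.
It therefore applies to any bracketing of the Whitehead product. Also, the
equality $H_k(c_1\cdots c_m)=H_k(c_1)\cdots H_k(c_m)$ needs only $n\ge k$.
With Lemma~\ref{detect} it shows that $H_k\circ\Omega W_n$ is then the
multiplicative extension of $H_k\circ\widetilde W_n$, which recovers Wu's
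loop map theorem for this composite. We do not calculate
$H_k\circ\widetilde W_n$ when $k$ divides $n$; the case $(n,k)=(4,2)$ is the
subject of~\cite[Theorem 1.2]{GW}.
\end{rem}

\section{Application: Power maps on the James filtration}\label{sec4}

Keep the notation of Theorem~\ref{exp}, so that $n=p^{t+1}$, and put
$q=p^{r+t}$. Let $y_i\in[X^m,\Omega Y]$ be the class of the $i$-th projection
followed by $f$. Then $y_i\in\Ker d_i$ and $y_i^{p^r}=1$.

\begin{prop}\label{power}
For $m<n$ we have $(y_1\cdots y_m)^q=1$. For $m=n$ we have
\begin{equation}\label{obstruction}
(y_1y_2\cdots y_n)^q=(y_2\cdots y_ny_1)^q
=\prod_\tau[y_1,y_{\tau(2)},\dots,y_{\tau(n)}]^{p^{r-1}},
\end{equation}
where $\tau$ runs over the permutations of $\{2,\dots,n\}$ and the factors
commute.
\end{prop}

\begin{proof}
We use induction on $m\le n$. Put $u=y_2\cdots y_m$. Then $u^q=1$, trivially
if $m=1$ and by induction otherwise.

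Write the abelian normal subgroup $A=\Ker d_1$ additively, with
endomorphisms acting on the right. Define endomorphisms of $A$ by
$aD=[a,u]$ and $aD_i=[a,y_i]$. Conjugation $a\mapsto u^{-1}au$ is $1+D$, and
\[
1+D=(1+D_2)\cdots(1+D_m).
\]
The operator $D_i$ sends $A$ into $A\cap\Ker d_i$. This subgroup is
preserved by every $D_j$, since it is normal, and is killed by $D_i$, by
Lemma~\ref{abelian}. So any product of $D_2,\dots,D_m$ with a repeated factor
is zero. It follows that
\[
D^m=0,\qquad D^{m-1}=\sum_\tau D_{\tau(2)}\cdots D_{\tau(m)},
\]
with $\tau$ running over the permutations of $\{2,\dots,m\}$. Moving every
$u$ in $(uy_1)^q$ to the left and using $u^q=1$, we obtain
\[
(uy_1)^q=\sum_{i=0}^{q-1}y_1(1+D)^i=\sum_{j=1}^{m}\binom qj\,y_1D^{j-1}.
\]
This element lies in $A$, so it commutes with $y_1$. Hence it equals its
conjugate $(y_1u)^q$.

Each $y_1D^{j-1}$ is killed by $p^r$. We have
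$\binom qj=\frac qj\binom{q-1}{j-1}$ and
$\binom{q-1}{j-1}\equiv(-1)^{j-1}\pmod p$. So modulo $p^r$ the coefficient
$\binom qj$ is $0$ for $1\le j<n$ and is $p^{r-1}$ for $j=n$. The sum is
therefore zero when $m<n$, and is $p^{r-1}y_1D^{n-1}$ when $m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
By Lemma~\ref{detect}, the quotient maps $X^m\to J_m(X)$ and
$\pi\colon X^n\to X^{(n)}$ induce monomorphisms on $[-,\Omega Y]$. The first
sends $J(f)|_{J_m(X)}$ to $y_1\cdots y_m$, so (1) follows from
Proposition~\ref{power}.

The two group structures on $[X^{(n)},\Omega Y]$, from the suspension and
from the loop space, agree. Hence $\pi^*g$ is the product on the right
of~\eqref{obstruction}, and (2) follows.

That product is invariant under the permutations of coordinates that fix the
first one. By the first equality in~\eqref{obstruction}, it is also invariant
under cyclic permutation of all the coordinates. These permutations generate
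$\Sigma_n$. Since $\pi$ is equivariant and $\pi^*$ is injective, (3) follows.
\end{proof}

\end{document}
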